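# Self-normalized small deviations and Chung's law of the iterated logarithm without moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,X_2,\ldots$ be i.i.d. random variables that are not almost surely zero, and let $S_n=\sum_{i\le n}X_i$ and $V_n^2=\sum_{i\le n}X_i^2$. We study the constant $\Lambda=\liminf_n(\log\log n)^{1/2}\max_{k\le n}|S_k|/V_n$. It is proved that $\Lambda\ge\frac12\sqrt{\log2}$ for every distribution and that this bound is attained. A necessary and sufficient condition for $\Lambda<\infty$ is given. In the normal and stable domains of attraction we identify $\Lambda$ and the logarithmic asymptotics of the self-normalized small deviation probabilities. The results rest on a distribution-free inequality with the optimal exponent.

## 1. Introduction and main results

Let $X,X_1,X_2,\ldots$ be independent and identically distributed real random variables with $\mathsf P(X=0)<1$. Set $S_0=0$ and
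$$
S_n=\sum_{j=1}^nX_j,\qquad V_n^2=\sum_{j=1}^nX_j^2,\qquad M_n=\max_{0\le k\le n}|S_k|,\qquad R_n=\max_{0\le j,k\le n}|S_k-S_j|.
$$
Dividing by $V_n$ in place of a deterministic constant removes many of the moment conditions of the classical theory; see de la Peña, Lai and Shao [6]. For the upper law of the iterated logarithm this is well developed. Griffin and Kuelbs [9] proved that
$$
\limsup_{n\to\infty}\frac{S_n}{V_n\sqrt{2\log\log n}}=1\quad\text{a.s.}\tag{1.1}
$$
whenever $\mathsf EX=0$ and $X$ is in the domain of attraction of the normal law. Shao [16] found the corresponding constants in stable domains of attraction, together with the asymptotics of $\log\mathsf P(S_n\ge x_nV_n)$ for $x_n\to\infty$, $x_n=o(\sqrt n)$.

The lower law, which describes how small $M_n$ can be, goes back to Chung [4]. In the form due to Jain and Pruitt [10], it states that
$$
\liminf_{n\to\infty}\Big(\frac{\log\log n}{n}\Big)^{1/2}M_n=\frac{\pi}{\sqrt8}\quad\text{a.s.}
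$$
if $\mathsf EX=0$ and $\mathsf EX^2=1$. Mogul'skii [14] obtained small deviation asymptotics in stable domains of attraction. Einmahl and Mason [7] and Kesten [12] treated arbitrary distributions, with centering and norming sequences constructed from the distribution. Self-normalized versions of Chung's law were given by Lin [13] and Cai [3], and they concern the Brownian regime. To our knowledge, the quantity
$$
\Lambda=\liminf_{n\to\infty}\sqrt{\log\log n}\;\frac{M_n}{V_n},
$$
which is a.s. constant by the Hewitt–Savage law, has not been determined beyond that regime.

This leaves three questions. Is $\Lambda$ always positive? When is it finite? What is its value in the domains of attraction where the upper law is known? We answer all three, beginning with the first.

**Theorem 1.** *For every distribution of $X$,*
$$
\Lambda\ge\tfrac12\sqrt{\log2}=0.416\ldots.\tag{1.2}
$$
*There is a symmetric distribution for which equality holds.*

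No centering, symmetry, moment condition or regularity of the tails is assumed. The upper law has no such universal form, since $S_n/V_n$ is of order $\sqrt n$ when $X$ is positive and bounded. The bound (1.2) is a consequence of the following inequality.

**Theorem 2.** *There is an absolute constant $A$ such that, for every distribution of $X$, all $0<x\le1$ and all integers $1\le m\le N$,*
$$
\mathsf P\big(0<R_n\le xV_n\text{ for some }m\le n\le N\big)\le Ax^{-6}\log\Big(\frac{2N}{mx}\Big)\,2^{-1/x^2}.\tag{1.3}
$$

The base $2$ cannot be increased: for the simple random walk, $V_n=\sqrt n$ and $\mathsf P(R_n=1)=2^{1-n}$.

To answer the second question, put
$$
K(w)=\frac{\mathsf EX^2I\{|X|\le w\}}{w^2},\qquad Q(w)=\mathsf E\min\Big(\frac{X^2}{w^2},1\Big),\qquad \ell(w)=\log\Big(e+\log\frac1{Q(w)}\Big).
$$
For $c>0$, let $W_c$ be the set of all $w\ge1$ such that
$$
K(w)\ge cQ(w)\qquad\text{and}\qquad \mathsf EXe^{\lambda X/w}I\{|X|\le w\}=0\ \text{ for some }|\lambda|\le1/c.
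$$

**Theorem 3.** *For every distribution of $X$, we have $\Lambda<\infty$ if and only if*
$$
\int_{W_c}e^{-c\ell(w)}\,\frac{dw}w=\infty\qquad\text{for some }c>0.\tag{1.4}
$$

For symmetric $X$ one can take $\lambda=0$. Thus $\Lambda$ is finite for all symmetric laws in the Feller class, defined by $\liminf_{w\to\infty}K(w)/Q(w)>0$. On the other hand, $\Lambda=\infty$ if $K(w)/Q(w)\to0$ or if $X$ has a finite nonzero mean.

For the third question, let $Y$ be a strictly stable Lévy process of index $0<\alpha\le2$ with $0<\mathsf P(Y_1>0)<1$. Write $[Y]$ for its quadratic variation, $\mathcal R_t=\sup_{r,s\le t}|Y_s-Y_r|$ for its range, and
$$
p(v)=\mathsf P\big(\mathcal R_t\le2\text{ and }[Y]_t\ge v\text{ for some }t\big).
$$

**Theorem 4.** *The limit $\theta=-\lim_{v\to\infty}v^{-1}\log p(v)$ exists and lies in $(0,\infty)$. Suppose that $S_n/a_n\to_DY_1$ for some constants $a_n>0$. Then $\Lambda=\sqrt\theta$, and*
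$$
\lim_{n\to\infty}x_n^2\log\mathsf P(M_n\le x_nV_n)=-\theta\tag{1.5}
$$
*for all $x_n>0$ with $x_n\to0$ and $nx_n^2\to\infty$.*

For Brownian motion, $\theta=\pi^2/8$ by Feller's formula for the range [8]. Hence $\Lambda=\pi/\sqrt8$ under exactly the assumptions of (1.1).

**Remark.** Proposition 2 below expresses the value of $\Lambda$, for an arbitrary distribution, through an integral test. We do not have a closed form for $\theta$ when $\alpha<2$, and we have not tried to optimize the power of $x$ in (1.3).

Section 2 derives the theorems from three propositions, which are proved in Sections 3, 4 and 5. The letter $A$ stands for absolute constants, and $C$ for constants that may depend on parameters already fixed. Both may change from line to line.

## 2. Proofs of theorems

Write $G(w)=\mathsf P(|X|>w)=Q(w)-K(w)$. The function $Q$ is positive, continuous and nonincreasing, it tends to zero, and
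$$
Q(w)=2\int_w^\infty K(u)\frac{du}u,\qquad Q(rw)\ge\frac{Q(w)}{r^2}\ \ (r\ge1),\qquad \mathsf P(V_n\ge w)\le nQ(w).\tag{2.1}
$$
In particular, $\ell\ge1$, $\ell(w)\to\infty$, and $\ell(rw)-\ell(w)\to0$ for fixed $r$. The basic estimate concerns a single scale $w$.

**Proposition 1.** *For $w>0$, $0<\varepsilon<1$, $v\ge1$ and $N\in\{1,2,\ldots,\infty\}$,*
$$
\mathsf P\big(R_n\le(1-\varepsilon)w\text{ and }V_n^2\ge vw^2\text{ for some }n\le N\big)\le\frac{Av2^{-v}}{\varepsilon}\,\frac{K(w)}{Q(w)+1/N}.\tag{2.2}
$$
*Moreover, with $A_0=301$,*
$$
\mathsf P(R_n\le w)\le\exp\{1-nQ(w)/A_0\}.\tag{2.3}
$$

The proof of (2.2) estimates the quadratic form of a weighted transition operator of the killed walk. This form depends only on the law of $|X|$, which is why no centering is needed. Separating one summand from the others then produces the factor $K(w)$. By (2.1), that factor allows us to integrate over all scales, however irregular the tails may be. Bounds such as (2.3) are classical; see Pruitt [15].

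Define
$$
U_w=w^{-2}\max\{V_n^2:n\ge0,\ M_n\le w\}.
$$
We record a consequence of (2.2): for $u\ge0$ and $v\ge20$,
$$
\mathsf P(U_w>u+v)\le Ae^{-v/30}\,\frac{K(4w)}{Q(4w)}\,\mathsf P(U_w>u).\tag{2.4}
$$
Indeed, let $\sigma$ be the first $n$ with $V_n^2>uw^2$. Then $\{U_w>u\}=\{M_\sigma\le w\}$, and on this event $V_\sigma^2\le(u+4)w^2$. If $U_w>u+v$, the walk restarted at $\sigma$ accumulates a sum of squares exceeding $(v-4)w^2$ while its range is at most $2w$. Now apply (2.2) with $4w$ in place of $w$, $(v-4)/16$ in place of $v$, $\varepsilon=1/2$ and $N=\infty$.

**Proposition 2.** *Let $J(b)=\int_1^\infty\mathsf P(U_w>b\ell(w))\,dw/w$. For every distribution of $X$,*
$$
\Lambda^{-2}=\sup\{b>0:J(b)=\infty\},\qquad\text{where }\sup\varnothing=0.
$$

**Proof of Theorem 1.** Fix $b>1/\log2$ and apply (1.3) with $m=2^k$, $N=2^{k+1}$ and $x^{-2}=b\log k$. The bound is $O((\log k)^4k^{-b\log2})$, which is summable. By the Borel–Cantelli lemma,
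$$
\liminf_n\sqrt{\log\log n}\;R_n/V_n\ge\sqrt{\log2}\quad\text{a.s.}
$$
Since $R_n\le2M_n$, this gives (1.2).

To obtain equality, let $X$ be symmetric with
$$
\mathsf P(|X|=2\cdot j!)=\frac{\kappa}{j!},\qquad\mathsf P(|X|=j!)=\frac{\kappa}{j!\log j},\qquad j\ge3,
$$
where $\kappa$ is a normalizing constant. Fix $b<4/\log2$, and choose $0<\varepsilon<1/2$ such that $\rho:=b(1+3\varepsilon)^2/4<1/\log2$. Put $a=j!$ and $k=\lceil\rho\log j\rceil$, and call a step *large* if its modulus is at least $a$.

A step is large with probability $(1+o(1))\kappa/j!$ as $j\to\infty$. The values of the successive large steps are i.i.d., and they are independent of their times and of the other steps. Consider the event that the first large step has modulus $a$, the next $k$ have modulus $2a$, and the signs of these $k+1$ steps alternate. Its probability is
$$
\frac{1+o(1)}{\log j}\Big(\frac12-o(1)\Big)^k=j^{-\rho\log2+o(1)}.
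$$
The partial sums of the other steps form a martingale. Since $\mathsf EX^2I\{|X|<a\}=O((j-1)!)$, its variance at the time of the $(k+1)$st large step is $O(ka^2/j)$. By the maximal inequality, it stays in $[-\varepsilon a,\varepsilon a]$ up to that time with probability $1-o(1)$.

When both events occur, $U_w\ge4k/(1+2\varepsilon)^2$ for all $w\in[(1+\varepsilon)a,(1+2\varepsilon)a]$. For such $w$ we have $Q(w)\ge\kappa/j!$, so $\ell(w)\le(1+o(1))\log j$, and hence $U_w>b\ell(w)$ when $j$ is large. Summing over $j$ gives $J(b)=\infty$. Proposition 2 now yields $\Lambda^{-2}\ge4/\log2$. $\square$

**Proof of Theorem 2.** We may assume that $x\le1/2$. Put $\varepsilon=x^2/4$, $v=x^{-2}-1$ and
$$
w_0=\inf\{w>0:mQ(w)\le A_0/x^2\}.
$$
If $w_0>0$, then $mQ(w_0)=A_0/x^2$, and (2.3) gives $\mathsf P(R_m\le w_0)\le e\,2^{-1/x^2}$. It therefore suffices to consider the event that $w_0<R_n\le xV_n$ for some $n\le N$.

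On this event, every $w$ in the interval $[R_n/(1-\varepsilon),R_n/(1-2\varepsilon)]$ satisfies
$$
w>w_0,\qquad R_n\le(1-\varepsilon)w,\qquad V_n^2\ge(1-2\varepsilon)^2w^2/x^2\ge vw^2.
$$
The interval has $dw/w$-measure at least $\varepsilon$. By Fubini's theorem, (2.2) and (2.1), the probability of the event is at most
$$
\frac{Av2^{-v}}{\varepsilon^2}\int_{w_0}^\infty\frac{K(w)}{Q(w)+1/N}\,\frac{dw}w\le Ax^{-6}2^{-1/x^2}\log\Big(1+\frac{A_0N}{mx^2}\Big).
$$
This proves (1.3). $\square$

**Proof of Theorem 3.** At a given scale $w$, write $\xi=X/w$ and $\xi_i=X_i/w$, and omit the argument $w$ from $K$, $G$ and $Q$.

*Sufficiency.* We use an exponential change of measure, as Aurzada and Dereich [1] did for small deviations of Lévy processes. Assume (1.4), and let $w\in W_c$ be so large that $G\le1/2$. Take $\lambda$ from the definition of $W_c$, and put $\phi=\mathsf Ee^{\lambda\xi}I\{|\xi|\le1\}$. Under $\tilde{\mathsf P}$, let the steps be i.i.d. with density $\phi^{-1}e^{\lambda\xi}I\{|\xi|\le1\}$ relative to their original law.

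Then $\tilde{\mathsf E}\xi=0$ and $s^2:=\tilde{\mathsf E}\xi^2\in(0,1]$. With constants depending only on $c$,
$$
1-G=\phi\,\tilde{\mathsf E}e^{-\lambda\xi},\qquad1\le\tilde{\mathsf E}e^{-\lambda\xi}\le1+Cs^2.
$$
Thus $\phi\le1$ and $cG\le K=\phi\,\tilde{\mathsf E}\xi^2e^{-\lambda\xi}\le Cs^2$. It follows that $\phi\ge e^{-Cs^2}$.

Let $m=\lceil100/s^2\rceil$, so that $100\le ms^2\le101$. The Berry–Esseen, Chebyshev and Kolmogorov inequalities give, respectively,
$$
\tilde{\mathsf P}(\pm S_m\ge0)\ge0.4,\qquad\tilde{\mathsf P}(V_m<w)\le0.1,\qquad\tilde{\mathsf P}(M_m>32w)\le0.1.
$$
Run $k$ blocks of length $m$, and require the increment of each block to point towards the origin. This gives
$$
\tilde{\mathsf P}(M_{km}\le64w,\ V_{km}^2\ge kw^2)\ge5^{-k}.
$$
On this event the likelihood ratio $\phi^{km}e^{-\lambda S_{km}/w}$ is at least $e^{-Ck}$. Hence
$$
\mathsf P(U_{64w}\ge k/64^2)\ge e^{-Ck},\qquad k\ge1.
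$$
If $b>0$ is small enough, we obtain $\mathsf P(U_{64w}>b\ell(64w))\ge e^{-c\ell(w)}$ for all large $w\in W_c$. So $J(b)=\infty$, and $\Lambda<\infty$ by Proposition 2.

*Necessity.* Suppose that the integral in (1.4) converges for every $c>0$. Fix $b>0$, and set
$$
\beta=8/b,\qquad c=\min(b/30,\,e^{-\beta}/4),\qquad q(w)=\mathsf P\big(U_{w/2}>b\ell(w/2)\big).
$$
For $w\in W_c$, (2.4) with $u=0$ gives $q(w)\le Ce^{-c\ell(w)}$. We claim that, for all other $w\ge1$,
$$
q(w)\le C\frac{K(w)}{Q(w)}e^{-2\ell(w)}.\tag{2.5}
$$
By (2.1), the right side is integrable with respect to $dw/w$ on $[1,\infty)$. The claim therefore gives $J(b)<\infty$ for every $b$, that is, $\Lambda=\infty$.

On the event defining $q(w)$, there is an $n$ such that
$$
|S_n|\le w/2,\qquad\max_{i\le n}|\xi_i|\le1,\qquad\beta V_n^2/w^2>2\ell(w/2).\tag{2.6}
$$

Suppose first that $K<cQ$, so that $G\ge3Q/4$. Then
$$
a:=\mathsf E(e^{\beta\xi^2}-1)I\{|\xi|\le1\}\le e^\beta K\le G/2.
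$$
Let $Z$ be the sum of the $\xi_i^2$ that precede the first $i$ with $|\xi_i|>1$. Summing a geometric series, we find
$$
\mathsf Ee^{\beta Z}-1=\frac a{G-a}\le3e^\beta\frac KQ.
$$
Markov's inequality and (2.6) give (2.5).

Suppose next that $K\ge cQ$ but $w\notin W_c$, and put $L=1/c$. The continuous function $\lambda\mapsto\mathsf E\xi e^{\lambda\xi}I\{|\xi|\le1\}$ has no zero in $[-L,L]$. Replacing $X$ by $-X$ if necessary, we may assume that it is positive there. Since $(e^y-1-y)/y^2$ is increasing and $L\ge e^\beta$, we have for $|y|\le1$
$$
e^{Ly}-1-Ly\ge(L-1)y^2\ge e^{\beta y^2}-1,
$$
that is, $e^{\beta y^2-Ly}\le1-Lye^{-Ly}$. Hence $\mathsf Ee^{\beta\xi^2-L\xi}I\{|\xi|\le1\}\le1$, and
$$
\exp\{\beta V_n^2/w^2-LS_n/w\}\,I\Big\{\max_{i\le n}|\xi_i|\le1\Big\}
$$
is a nonnegative supermartingale started at $1$. Its maximal inequality and (2.6) give $q(w)\le e^{L/2-2\ell(w/2)}$. As $K/Q\ge c$, (2.5) follows again. $\square$

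**Proof of Theorem 4.** Under the hypothesis, $a_n$ and $Q$ are regularly varying with indices $1/\alpha$ and $-\alpha$. In particular, $a_n\to\infty$, $a_{n+1}/a_n\to1$ and $\ell(w)\sim\log\log w$. We need the following estimates.

**Proposition 3.** *The limit $\theta$ exists and $0<\theta<\infty$. Suppose that $S_n/a_n\to_DY_1$, and let $0<\varepsilon<\min(\theta,1)$.*

(a) *For all sufficiently large $w$ and $u$, we have $\mathsf P(U_w\ge u)\le e^{-(\theta-\varepsilon)u}$.*

(b) *There are $v>0$ and an integer $t\ge1$ such that, for all sufficiently large $m$ and all $n\ge1$,*
$$
\mathsf P\Big(M_n\le(1+\varepsilon)a_m,\ V_n^2\ge\Big\lfloor\frac n{mt}\Big\rfloor va_m^2\Big)\ge\exp\Big\{-(\theta+\varepsilon)v\Big\lceil\frac n{mt}\Big\rceil\Big\}.
$$

Part (a) shows that $J(b)<\infty$ for $b>1/\theta$. For large $w$, choose $m$ with $(1+\varepsilon)a_m\le w\le(1+2\varepsilon)a_m$. Apply part (b) with $n=kmt$ and $k=\lfloor(1+2\varepsilon)^2b\ell(w)/v\rfloor+1$. This gives
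$$
\mathsf P(U_w>b\ell(w))\ge(\log w)^{-b(1+2\varepsilon)^2(\theta+\varepsilon)+o(1)}.
$$
Thus $J(b)=\infty$ for $b<1/\theta$, and $\Lambda=\sqrt\theta$ by Proposition 2.

To prove (1.5), write $x=x_n$. Put $k=\lceil(1+\varepsilon)^2/(vx^2)\rceil$ and $m=\lfloor n/(kt)\rfloor$. Then $m\to\infty$ and $k\le n/(mt)\le(1+o(1))k$. Part (b) yields
$$
\liminf_nx^2\log\mathsf P(M_n\le xV_n)\ge-(1+\varepsilon)^2(\theta+\varepsilon).
$$
For the upper bound, choose $w_0<w_1$ with
$$
nQ(w_0)=4A_0\theta/x^2,\qquad nQ(w_1)=e^{-\theta/x^2}.
$$
Since $nx^2\to\infty$, this is possible for large $n$, and $w_0\to\infty$. Regular variation gives $\log(w_1/w_0)=O(x^{-2})$. By (2.3) and (2.1),
$$
\mathsf P(M_n\le w_0)+\mathsf P(V_n\ge w_1)\le(e+1)e^{-\theta/x^2}.
$$
If $w_0<M_n\le xV_n<w_1$, then $U_w\ge(1+\varepsilon)^{-2}x^{-2}$ for one of $O(x^{-2})$ numbers $w=w_0(1+\varepsilon)^i$, $i\ge1$. Hence, by part (a),
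$$
\limsup_nx^2\log\mathsf P(M_n\le xV_n)\le-(\theta-\varepsilon)/(1+\varepsilon)^2.
$$
Letting $\varepsilon\to0$ completes the proof. $\square$

## 3. Proof of Proposition 1

We start from an inequality of Boas and Kac [2], whose short proof we include in the form needed here.

**Lemma 1.** *If $f\in L^2(\mathbb R)$ is real and vanishes outside $(0,1)$, then*
$$
\int f(y)f(y+a)\,dy\le2^{-a^2}I\{|a|<1\}\,\|f\|^2,\qquad a\in\mathbb R.
$$

**Proof.** Only the case $0<a<1$ needs an argument. Put $m=\lceil1/a\rceil\ge2$. Each progression $y+a\mathbb Z$ meets $(0,1)$ in at most $m$ consecutive points. The adjacency matrix of a path with $m$ vertices has largest eigenvalue $2\cos(\pi/(m+1))$, so
$$
\sum_{i<m}u_iu_{i+1}\le\cos\frac\pi{m+1}\,\sum_{i\le m}u_i^2.
$$
Integrating over $y\in(0,a)$, we bound the integral in the lemma by $\cos(\pi/(m+1))\|f\|^2$.

If $m=2$, the cosine is $1/2\le2^{-a^2}$. If $m\ge3$, then $m+1\le2(m-1)<2/a$, and
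$$
\cos\frac\pi{m+1}\le\exp\Big\{-\frac{\pi^2}{2(m+1)^2}\Big\}\le e^{-\pi^2a^2/8}\le2^{-a^2}.\qquad\square
$$

By scaling, take $w=1$, and write $Q=Q(1)$ and $K=K(1)$. Let
$$
0<\delta\le\log2,\qquad\beta=\log2-\delta,\qquad z=1-\frac1{2N}.
$$
Extend functions in $L^2(0,1)$ by zero, and define
$$
Tf(y)=z\,\mathsf E\,e^{\beta X^2}f(y+X),\qquad0<y<1.
$$
Only values $|X|<1$ contribute, so $T$ is bounded, and it preserves positivity. Lemma 1 and the inequality $e^{-s}\le1-s/2$ on $[0,1]$ give
$$
\langle f,Tf\rangle\le z\,\mathsf Ee^{-\delta X^2}I\{|X|<1\}\,\|f\|^2\le\gamma\|f\|^2,\tag{3.1}
$$
where $\gamma=z(1-\delta Q/2)$. Note that $1-\gamma\ge\delta(Q+1/N)/4$.

Put $f_k=\sum_{n=0}^kT^n1$. Since $0\le f_k\le1+Tf_k$, (3.1) implies
$$
\|f_k\|^2\le\langle f_k,1\rangle+\gamma\|f_k\|^2\le\|f_k\|+\gamma\|f_k\|^2.
$$
Hence $\langle f_k,1\rangle\le\|f_k\|\le1/(1-\gamma)$ for all $k$.

The set of $y$ for which $y+S_i\in(0,1)$ for all $0\le i\le n$ has length $(1-R_n)^+$. Therefore
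$$
\langle T^n1,1\rangle=z^n\,\mathsf E\,e^{\beta V_n^2}(1-R_n)^+.
$$
As $z^n\ge1/2$ for $n\le N$, we conclude that
$$
\sum_{0\le n\le N}\mathsf E\,e^{\beta V_n^2}I\{R_n\le1-\varepsilon\}\le\frac8{\varepsilon\delta(Q+1/N)}.\tag{3.2}
$$

**Proof of (2.2).** Let $\nu$ be the largest $n\le N$ with $R_n\le1-\varepsilon$. It is a.s. finite by (3.2). Since $e^{\beta s}-1\le s$ for $0\le s\le1$,
$$
e^{\beta V_\nu^2}-1=\sum_{n<\nu}e^{\beta V_n^2}\big(e^{\beta X_{n+1}^2}-1\big)\le\sum_{n<N}e^{\beta V_n^2}I\{R_n\le1-\varepsilon\}\,X_{n+1}^2I\{|X_{n+1}|\le1\}.
$$
By independence and (3.2),
$$
\mathsf E\big(e^{\beta V_\nu^2}-1\big)\le\frac{8K}{\varepsilon\delta(Q+1/N)}.
$$
Choose $\delta=1/(2v)$. Then $e^{\beta v}-1=2^ve^{-1/2}-1\ge2^v/10$, and Markov's inequality gives (2.2). $\square$

**Proof of (2.3).** Apply (3.2) to $X/(2w)$ with $\delta=\log2$, $\varepsilon=1/2$ and $N=\infty$. We obtain
$$
\sum_{n\ge0}\mathsf P(R_n\le w)\le\frac{24}{Q(2w)}\le\frac{96}{Q(w)}.
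$$
The terms decrease, so $\mathsf P(R_m\le w)\le e^{-1}$ for $m=\lceil300/Q(w)\rceil$. Independence of disjoint blocks gives $\mathsf P(R_n\le w)\le e^{-\lfloor n/m\rfloor}$, which implies (2.3). $\square$

## 4. Proof of Proposition 2

Put $H=\Lambda^{-2}=\limsup_nV_n^2/(M_n^2\log\log n)$. It is enough to prove that
$$
J(b)<\infty\quad\Longrightarrow\quad H\le b,\tag{4.1}
$$
$$
J(b)=\infty\quad\Longrightarrow\quad H\ge b.\tag{4.2}
$$

**Proof of (4.1).** For large $n$, choose $u_n$ with $Q(u_n)=n^{-3}$. By (2.1), $\mathsf P(V_n\ge u_n)\le n^{-2}$. Thus, for any $\varepsilon>0$, almost surely for all large $n$,
$$
\ell(w)\le(1+\varepsilon)\log\log n\qquad\text{for all }w\le V_n.
$$
If $V_n^2>b(1+\varepsilon)^3M_n^2\log\log n$ for such an $n$, then $U_w>b\ell(w)$ for every $w\in[M_n,(1+\varepsilon)M_n]$. Since $M_n\to\infty$, infinitely many such $n$ would force
$$
\int_1^\infty I\{U_w>b\ell(w)\}\,\frac{dw}w=\infty.
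$$
This has probability zero when $J(b)<\infty$. $\square$

**Proof of (4.2).** Fix $0<b'<b$ and $\varepsilon>0$. We select a sparse sequence of scales and make one independent trial at each of them.

*Selection of the scales.* Let $D_k=\{w\ge1:e^{-k-1}<Q(w)\le e^{-k}\}$. These are bounded intervals, on which $\ell(w)\ge\log k$. By (2.1),
$$
\int_{D_k}\frac{K(4w)}{Q(4w)}\,\frac{dw}w\le\frac12\log(16e)\le2.
$$
For large $k$, choose a point of $D_k$ at which $\mathsf P(U_w>b'\log k)$ is at least half its supremum over $D_k$, and call the value there $q_k$. With $c=(b-b')/30$, (2.4) gives
$$
\int_{D_k}\mathsf P(U_w>b\ell(w))\,\frac{dw}w\le Ak^{-c}q_k.
$$
Hence $\sum_kk^{-c}q_k=\infty$.

Delete all $k$ with $q_k<k^{-2}$, which does not affect divergence. In each block $2^i\le k<2^{i+1}$, keep only the residue class modulo $i^2$ with the largest sum of the remaining $q_k$. Since $i^{-2}\ge k^{-c}$ for large $i$, the sum of the retained $q_k$ diverges. It still diverges if we keep only the even $i$, or only the odd $i$.

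After discarding finitely many terms, we obtain indices $k_1<k_2<\cdots$ such that
$$
\sum_jq_{k_j}=\infty,\qquad q_{k_j}\ge k_j^{-2},\qquad k_j-k_{j-1}\ge\log^2k_j.\tag{4.3}
$$
Let $w_j$ be the point chosen in $D_{k_j}$.

*The trials.* Put $n_j=\lceil k_je^{k_j}\rceil$ and $N_j=n_1+\cdots+n_j\le4k_je^{k_j}$. Let $E_j$ be the event that, for some $n\le n_j$,
$$
\max_{i\le n}|S_{N_{j-1}+i}-S_{N_{j-1}}|\le w_j\qquad\text{and}\qquad V_{N_{j-1}+n}^2-V_{N_{j-1}}^2>b'w_j^2\log k_j.
$$
By (2.3), $\mathsf P(M_{n_j}\le w_j)\le\exp\{1-k_j/(4eA_0)\}$. Thus $\mathsf P(E_j)\ge q_{k_j}/2$ for large $j$, and $\sum_j\mathsf P(E_j)=\infty$.

*The past is negligible.* Let $B_j=\{M_{N_{j-1}}\le\varepsilon w_j\}$. We claim that $\mathsf P(B_j)\to1$.

Let $\tau_j$ be the first $n$ with $M_n>w_j$. All steps before $\tau_j$ have modulus at most $2w_j$. By (4.3) and Wald's identity, for large $j$,
$$
k_j^{-2}\le\mathsf EU_{w_j}\le4K(2w_j)\,\mathsf E\tau_j\le4e^{-k_j}\,\mathsf E\tau_j.
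$$
Also $N_{j-1}\le4k_j\exp(k_j-\log^2k_j)$. Hence
$$
\mathsf E\tau_j/N_{j-1}\to\infty.\tag{4.4}
$$
Suppose that $\mathsf P(B_j^c)\ge2\eta>0$. Then one of the walks $S$ and $-S$ exceeds $\varepsilon w_j$ by time $N_{j-1}$ with probability at least $\eta$. With $r=\lceil2/\varepsilon\rceil$, the strong Markov property gives
$$
\mathsf P(R_{rN_{j-1}}>2w_j)\ge\eta^r.
$$
Repeating this trial on disjoint blocks shows that $\mathsf E\tau_j\le r\eta^{-r}N_{j-1}$. By (4.4), this can happen for only finitely many $j$, which proves the claim.

*Conclusion.* The ratio
$$
\frac{\sum_{j\le i}\mathsf P(E_j)I\{B_j\}}{\sum_{j\le i}\mathsf P(E_j)}
$$
tends to $1$ in $L^1$ as $i\to\infty$. Therefore $\sum_j\mathsf P(E_j)I\{B_j\}=\infty$ a.s. The event $B_j$ depends only on the first $N_{j-1}$ steps, and $E_j$ depends only on the next $n_j$. By Lévy's conditional Borel–Cantelli lemma, $B_j\cap E_j$ occurs infinitely often a.s.

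On $B_j\cap E_j$ there is an $n\in(N_{j-1},N_j]$ with
$$
M_n\le(1+\varepsilon)w_j,\qquad V_n^2>b'w_j^2\log k_j,\qquad\log\log n\le(1+o(1))\log k_j.
$$
So $H\ge b'/(1+\varepsilon)^2$. This proves (4.2), and with it Proposition 2. $\square$

## 5. Proof of Proposition 3

The argument adapts the block method of Mogul'skii [14], with time measured by the quadratic variation. We first show that $Y$ can be steered.

**Lemma 2.** *For every $0<\eta\le1/2$ there are an integer $t_0\ge1$ and $c_0>0$ with the following property. For each $|z|\le3$, with probability at least $c_0$, we have $|Y_{t_0}-z|\le2\eta$, and $Y$ stays within distance $2\eta$ of the segment joining $0$ to $z$ during $[0,t_0]$. Moreover, $p(v)\ge e^{-Cv}$ for $v\ge1$.*

**Proof.** Both signs of $Y_1$ have positive probability, and $[Y]_1>0$ a.s. By scaling, there are $B\ge1$ and $c>0$ such that, with $s=(\eta/B)^\alpha$ and for either sign,
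$$
\mathsf P\Big(\sup_{r\le s}|Y_r|\le\eta,\ \pm Y_s\ge\eta/B^2,\ [Y]_s\ge\eta^2/B^4\Big)\ge c.
$$
Require this event in successive blocks of length $s$, always choosing the sign that points towards $z$. After at most $\lceil3B^2/\eta\rceil$ blocks the endpoint is within $\eta$ of $z$, and all later endpoints remain so. This proves the first assertion.

With $z=0$ and $\eta=1/2$, the same construction over $k$ blocks gives $p(k/(4B^4))\ge c^k$. $\square$

**Existence of $\theta$.** Let $\sigma_v=\inf\{t:[Y]_t\ge v\}$, so that $p(v)=\mathsf P(\mathcal R_{\sigma_v}\le2)$. On this event $[Y]_{\sigma_v}\le v+4$. The strong Markov property gives
$$
p(u+v+4)\le p(u)p(v).\tag{5.1}
$$
Thus $-\log p(v-4)$ is nondecreasing and superadditive on $(4,\infty)$. By Fekete's lemma, $\theta$ exists and
$$
\theta=\sup_{v>0}\frac{-\log p(v)}{v+4}.\tag{5.2}
$$
It is positive because $p(v)\to0$, and finite by Lemma 2. $\square$

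Assume from now on that $S_n/a_n\to_DY_1$. Then $(S_n/a_n,V_n^2/a_n^2)\to_D(Y_1,[Y]_1)$; see Csörgő and Hu [5], Corollary 2.2. By Skorokhod's theorem on convergence of random walks ([11], Theorem 16.14),
$$
\big(S_{\lfloor mt\rfloor}/a_m,\ V_{\lfloor mt\rfloor}^2/a_m^2\big)_{t\ge0}\to_D(Y_t,[Y]_t)_{t\ge0}\tag{5.3}
$$
in the $J_1$ topology.

**Proof of (a).** Put
$$
p_w(v)=\mathsf P(R_n\le2w\text{ and }V_n^2\ge vw^2\text{ for some }n).
$$
Then $\mathsf P(U_w\ge v)\le p_w(v)$, and $p_w$ satisfies (5.1) for the same reason as $p$.

Choose $m=m(w)$ with $a_m/w\to1$, and fix $v>1$, an integer $h$ and $0<\eta<1$. Consider the pairs of paths for which, at some time $t\le h$, the first path has range at most $2$ and the second has value at least $v$. Every $J_1$-limit of such pairs has, at some time, range at most $2(1+\eta)$ and second coordinate at least $v-\eta$. By (5.3), the portmanteau theorem and scaling,
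$$
\limsup_{w\to\infty}p_w(v)\le\mathsf P([Y]_h\le v)+p\Big(\frac{v-\eta}{(1+\eta)^2}\Big).
$$
Letting $h\to\infty$ and taking $\eta$ small, we get $\limsup_wp_w(v)\le p(v-1)$.

Fix $v$ so large that $p(v-1)<e^{-(\theta-\varepsilon/2)(v+4)}$. Then, for all large $w$ and all $k\ge1$,
$$
p_w(k(v+4))\le p_w(v)^k\le e^{-(\theta-\varepsilon/2)k(v+4)}.
$$
Since $p_w$ is nonincreasing, (a) follows. $\square$

**Proof of (b).** Put $\eta=\varepsilon/14$. Below, $c$ denotes positive constants that do not depend on $v$.

By (5.2), $p(v)\ge e^{-\theta(v+4)}$. Also, $\mathsf P(\mathcal R_t\le2)\le\mathsf P(\mathcal R_1\le2)^{\lfloor t\rfloor}$ decays exponentially in $t$. Hence there is a constant $D$ such that, for all large $v$,
$$
\mathsf P(\mathcal R_{\sigma_v}\le2,\ \sigma_v\le Dv)\ge\tfrac12e^{-\theta(v+4)}.
$$
For some integer $t_1\le Dv+1$, it follows that
$$
\mathsf P(\mathcal R_{\sigma_v}\le2,\ t_1-1<\sigma_v\le t_1)\ge cv^{-1}e^{-\theta v}.
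$$
Applying Lemma 2 with $z=0$ after time $\sigma_v$, we obtain
$$
\mathsf P(\mathcal R_{t_1}\le2+4\eta,\ [Y]_{t_1}\ge v)\ge cv^{-1}e^{-\theta v}.
$$
On this event the midpoint of the range lies in $[-1-2\eta,1+2\eta]$. Using a finite $\eta$-net of this interval, we find a nonrandom $z$ with $|z|\le1+2\eta$ and
$$
\mathsf P\Big(\sup_{s\le t_1}|z+Y_s|\le1+3\eta,\ [Y]_{t_1}\ge v\Big)\ge cv^{-1}e^{-\theta v}.\tag{5.4}
$$

Now join three pieces of path. First steer from $0$ to within $2\eta$ of $z$. Next let the increments realize the event in (5.4). Finally steer to within $2\eta$ of $3\eta$, or of $-3\eta$. With $t=t_1+2t_0$, Lemma 2 gives, for either sign,
$$
\mathsf P\Big(\sup_{s\le t}|Y_s|<1+8\eta,\ 0<\pm Y_t<6\eta,\ [Y]_t>v-1\Big)\ge cv^{-1}e^{-\theta v}.
$$
Fix $v$ so large that the right side exceeds $e^{-(\theta+\varepsilon)(v-1)}$, and rename $v-1$ as $v$. All the inequalities in the event are strict, and $Y$ is a.s. continuous at $t$. So (5.3) shows that, for all large $m$ and either sign,
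$$
\mathsf P\big(M_{mt}<(1+8\eta)a_m,\ 0<\pm S_{mt}<6\eta a_m,\ V_{mt}^2>va_m^2\big)\ge e^{-(\theta+\varepsilon)v}.
$$

Require this event in $\lceil n/(mt)\rceil$ consecutive blocks of $mt$ steps, choosing each sign to point towards the origin. The endpoints of the blocks stay in $(-6\eta a_m,6\eta a_m)$, so $M_n\le(1+14\eta)a_m=(1+\varepsilon)a_m$. Each of the $\lfloor n/(mt)\rfloor$ blocks completed by time $n$ contributes at least $va_m^2$ to $V_n^2$. This proves (b) and completes the proof of Proposition 3. $\square$
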